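\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[A counting proof of stability]{A counting proof of stability for Cayley graphs \\ on abelian groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose $X$ is a connected Cayley graph on an abelian group of odd order, and different vertices of~$X$ have different neighbourhoods. D.\,W.\,Morris proved that every automorphism of $X \times K_2$ comes from automorphisms of the two factors. We give a simpler proof. Vertices $v$ and~$w$ are adjacent exactly when $2v$ and~$2w$ have an odd number of common neighbours, and it follows directly that $X \times K_2$ has at most twice as many automorphisms as~$X$.
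\end{abstract}

\maketitle

\section{Introduction} \label{IntroSect}

For a graph~$X$, let $BX = X \times K_2$ be its \emph{canonical bipartite double cover}. The vertices of~$BX$ form two \emph{layers}, $V(X) \times \{0\}$ and $V(X) \times \{1\}$, and its edges are the pairs
	\[ \text{$\{ (v,0), (w,1) \}$, \quad where $v$ and~$w$ are adjacent in~$X$.} \]
We may apply an automorphism of~$X$ to both layers at once, and we may swap the layers, so $\Aut BX$ contains $\Aut X \times S_2$. When the two groups coincide, $X$ is called \emph{stable}.

Y.-L.\,Qin, B.\,Xia, and S.\,Zhou \cite[Conj.~1.3]{QinXiaZhou} conjectured that a connected circulant graph of odd order is stable whenever it is twin-free (Definition~\ref{TwinFreeDefn}), and settled the case of prime order. B.\,Fernandez and A.\,Hujdurovi\'c \cite{FernandezHujdurovic} proved the conjecture by means of the classification of arc-transitive circulants. D.\,W.\,Morris then found an elementary argument that covers every abelian group of odd order. The purpose of this note is to give a simpler proof of his result:

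\begin{thm}[Morris {\cite[Thm.~1.1]{Morris}}] \label{MainThm}
Let $G$ be a finite abelian group of odd order. Then $\Aut BX = \Aut X \times S_2$ for every connected, twin-free Cayley graph~$X$ on~$G$.
\end{thm}

\begin{rem}
The proof in \cite{Morris} rests on a multiplier lemma \cite[Lem.~2.2]{Morris}: if multiplication by~$k$ is injective on the connection set~$S$ of an abelian Cayley graph, then every automorphism of that graph also preserves the graph with connection set~$kS$. The lemma is proved by induction along a prime factorization of~$k$, counting walks of length~$p$ up to cyclic rotation for each prime factor~$p$. It is then applied to the group $G \times \ZZ_2$, with $k = |G| + 1$. The recent exposition by G.\,Rao, Y.\,Wang, and B.\,Xia \cite[\S5]{RaoWangXia} follows the same route. Another approach to stability, which requires the theory of Schur rings, is due to A.\,Hujdurovi\'c and I.\,Kov\'acs \cite{HujdurovicKovacs}. (As we recall it, the preprint version of their paper derives the theorem in that way.)
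\end{rem}

The multiplier lemma is used to show that a layer-preserving automorphism of~$BX$ acts on a layer as an automorphism of~$X$. Our observation is that this step can be skipped. We already know a subgroup of $\Aut BX$ of order $2\,|{\Aut X}|$, so \emph{any} injection from the layer-preserving automorphisms into $\Aut X$ proves the theorem. There is a very simple one:
	\begin{quotation} \it
	Double the vertex, apply the automorphism, and halve the result.
	\end{quotation}
To verify that this works, we need only the parity of the number of walks of length~$2$. The multiplier lemma, the factorization, the induction, and the longer walks all disappear, and no outside result takes their place.

\begin{rem}
As in \cite{Morris}, the graph~$X$ may have loops, and may carry a translation-invariant edge-colouring. The proof also applies to digraphs (see Remarks~\ref{Extensions}). The consequences for other direct products in \cite[\S5]{Morris} use only the statement of the theorem, so we do not repeat them.
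\end{rem}

The note is arranged as follows, with the entire proof in \S\ref{LemmaSect} and~\S\ref{ProofSect}:
	\begin{enumerate} \itemsep=\smallskipamount
	\item[\S\ref{IntroSect}.] Introduction
	\item[\S\ref{LemmaSect}.] A parity lemma
	\item[\S\ref{RemarksSect}.] Remarks on the lemma (optional)
	\item[\S\ref{ProofSect}.] Proof of the theorem
	\end{enumerate}

\section{A parity lemma} \label{LemmaSect}

From now on, $G$ is a finite abelian group of odd order, written additively. Doubling is therefore a bijection of~$G$, and we denote its inverse by $v \mapsto \frac12 v$.

\begin{defn}
Suppose $S \subseteq G$ and $S = -S$. The \emph{Cayley graph} $X = \Cay(G;S)$ has vertex set~$G$, and $v$ is adjacent to~$w$ (written $v \sim w$) when $w - v \in S$. We let $\#(v,w)$ denote the number of walks of length~$2$ from $v$ to~$w$ in~$X$.
\end{defn}

\begin{lem} \label{Parity}
For all $v,w \in G$, we have $v \sim w$ if and only if\/ $\#(2v,2w)$ is odd.
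\end{lem}

\begin{proof}
We are counting the ordered pairs $(s,t) \in S \times S$ with $s + t = 2(w - v)$. An even number of them have $s \neq t$, because $(s,t)$ can be matched with $(t,s)$. Since doubling is injective, the only candidate with $s = t$ is $(w - v, w - v)$, and it is counted precisely when $w - v \in S$.
\end{proof}

\section{Remarks on the lemma} \label{RemarksSect}

Nothing in this section is needed later.

\begin{rem}
The parity count itself is not new. It is the case $p = 2$ of the count in the proof of \cite[Lem.~2.2]{Morris}, and of the congruence behind Schur's theorem on multipliers \cite[\S23]{Wielandt}. Doubling the connection set also appears in the work of A.\,Hujdurovi\'c, \DJ.\,Mitrovi\'c, and D.\,W.\,Morris on double covers of circulants \cite[Cor.~4.3]{HujdurovicMitrovicMorris}. What we add is the comparison of group orders, which makes a single use of this count sufficient.
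\end{rem}

The lemma can be read as a recipe for recovering $X$ from the abstract graph~$BX$. For this, $X$ need not be connected or twin-free:

\begin{cor}
If $X$ and~$Y$ are Cayley graphs on finite abelian groups of odd order, and $BX \cong BY$, then $X \cong Y$.
\end{cor}

\begin{proof}
Make a new graph on $V(BX)$ by joining two (possibly equal) vertices when the number of walks of length~$2$ between them in~$BX$ is odd. By Lemma~\ref{Parity}, the map $(v,i) \mapsto (2v,i)$ is an isomorphism from two disjoint copies of~$X$ onto this graph. Hence, two copies of~$X$ are isomorphic to two copies of~$Y$. Now compare the numbers of connected components of each isomorphism type.
\end{proof}

\section{Proof of the theorem} \label{ProofSect}

\begin{defn} \label{TwinFreeDefn}
A graph is \emph{twin-free} if each of its vertices is determined by its set of neighbours.
\end{defn}

Let $X = \Cay(G;S)$ be connected and twin-free, and let $A$ be the group of automorphisms of~$BX$ that map each layer to itself.

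We begin with the standard fact that $A$ has index~$2$ in $\Aut BX$. This is obvious if $X$ has only one vertex. Otherwise, repeatedly adding an element of~$S$ gives a closed walk of odd length~$|G|$ in~$X$, which lifts to a walk from $(0,0)$ to $(0,1)$. Since $X$ is connected, it follows that the bipartite graph~$BX$ is connected, so each of its automorphisms either preserves the layers or swaps them.

Given $\varphi \in A$, write $\varphi(v,0) = \bigl( \alpha(v), 0 \bigr)$, and define a permutation~$\widehat\varphi$ of~$G$ by
	\[ \widehat\varphi(v) = \tfrac12 \, \alpha(2v) . \]
The permutation~$\alpha$ preserves~$\#$, because $\#(v,w)$ is also the number of walks of length~$2$ from $(v,0)$ to $(w,0)$ in~$BX$. Therefore
	\begin{align*}
	v \sim w
	&\iff \text{$\#(2v,2w)$ is odd}
		&& \text{(Lemma~\ref{Parity})}
	\\&\iff \text{$\# \bigl( \alpha(2v), \alpha(2w) \bigr)$ is odd}
		&& \text{($\alpha$ preserves~$\#$)}
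	\\&\iff \widehat\varphi(v) \sim \widehat\varphi(w)
		&& \text{(Lemma~\ref{Parity})},
	\end{align*}
so $\widehat\varphi \in \Aut X$.

The map $\varphi \mapsto \widehat\varphi$ is injective. Indeed, $\widehat\varphi$ determines~$\alpha$, which is the action of~$\varphi$ on $G \times \{0\}$. This in turn determines the action on $G \times \{1\}$: since $X$ is twin-free, each vertex of that layer is determined by its neighbours in $G \times \{0\}$. Hence
	\[ |{\Aut BX}| = 2\,|A| \le 2\,|{\Aut X}| = |{\Aut X \times S_2}| , \]
so the subgroup $\Aut X \times S_2$ is the whole of the finite group $\Aut BX$.
\qed

\begin{rems} \label{Extensions}
The same proof yields two known extensions of Theorem~\ref{MainThm}. In both, ``connected'' refers to the underlying graph, so the argument that $A$ has index~$2$ is unchanged.
	\begin{enumerate} \itemsep=\smallskipamount
	\item \emph{Edge-colourings} \cite[Rem.~1.6]{Morris}.
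	Suppose $S$ is partitioned into colour classes $S_c = -S_c$, and the edges of $X$ and~$BX$ are coloured accordingly. (A colour may also record the multiplicity of an edge.) Automorphisms must now preserve colours, and ``twin-free'' means that a vertex is determined by its neighbours together with the colours of the edges to them. Counting only the walks whose two edges have colour~$c$ shows that $\widehat\varphi$ preserves $\Cay(G;S_c)$ for each~$c$, so $\widehat\varphi \in \Aut X$. Since $\varphi$ preserves colours, it is still determined by~$\alpha$.
	\item \emph{Digraphs} \cite[Thm.~1.7]{RaoWangXia}.
	The proof of Lemma~\ref{Parity} does not use the assumption $S = -S$. We may therefore drop it, read $v \sim w$ as an arc from $v$ to~$w$, give $BX$ an arc from $(v,i)$ to $(w,1-i)$ whenever $v \sim w$, and count directed walks. Here ``twin-free'' means that a vertex is determined by its set of in-neighbours together with its set of out-neighbours, and this again ensures that $\alpha$ determines~$\varphi$.
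	\end{enumerate}
\end{rems}

\end{document}
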